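\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\conv}{\operatorname{conv}}

\begin{document}

\title[Curvature pinching and negative $p$]{The Even $L^p$-Minkowski Problem under Curvature Pinching: Global Theory for Negative $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Call an origin-symmetric convex body $K\subset\R^n$ $\gamma$-pinched if, in suitable linear coordinates, $I\le D^2\frac12\norm{\cdot}_K^2\le\gamma I$. We prove that such a body satisfies the even $L^p$-Minkowski inequality for all negative $p\ge-\frac n\gamma+O\big(\sqrt{(n/\gamma)\log n}\big)$, and that the constant $1/\gamma$ is optimal. In high dimensions we also prove uniqueness in the even $L^p$-Minkowski problem for $K$ when $p\ge-\theta(\gamma)n$. The inequality comes from an anisotropic Blaschke--Santal\'o inequality with exponent exactly $1/\gamma$, valid in every dimension. Statements of this kind were previously deduced from spectral estimates through a local-to-global principle. We show that this principle is false for negative $p$.
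\end{abstract}
\maketitle

\section{Introduction}

Let $h_K$, $S_K$ and $V(K)$ denote the support function, surface-area measure and volume of a convex body $K\subset\R^n$, $n\ge2$. Write $S_pK=h_K^{1-p}S_K$ for the $L^p$ surface-area measure, $V_K=\frac1nh_KS_K$ for the cone-volume measure, and $\bar V_K=V_K/V(K)$. Let $\K_e$ be the class of origin-symmetric convex bodies. For $K\in\K_e$, the uniqueness question in the even $L^p$-Minkowski problem asks whether
\begin{equation}\label{eq:U}
\forall L\in\K_e\qquad S_pL=S_pK\ \Rightarrow\ L=K.
\end{equation}
For $p<1$ this asks whether $K$ is the only symmetric self-similar shape of an anisotropic flow by a power of the Gauss curvature. Its variational counterpart is the even $L^p$-Minkowski inequality, which for $p<0$ reads
\begin{equation}\label{eq:M}
\forall L\in\K_e\qquad\int_{\S^{n-1}}\Big(\frac{h_L}{h_K}\Big)^pd\bar V_K\le\Big(\frac{V(L)}{V(K)}\Big)^{p/n}.
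\end{equation}
Suppose that $K$ is smooth with positive curvature and $p\in(-n,0)$. Then \eqref{eq:U} implies \eqref{eq:M}, because the left side of \eqref{eq:M} has a maximizer at fixed volume, a dilate of which solves the equation \cite{CW}. In turn, the second variation of \eqref{eq:M} gives $\lambda_{1,e}(K)\ge n-p$, where $\lambda_{1,e}(K)$ is the first non-zero even eigenvalue of the Hilbert--Brunn--Minkowski operator $-\Delta_K$ \cite{KM,Mil}.

For $p\ge0$ the corresponding inequality is the conjecture of B\"or\"oczky--Lutwak--Yang--Zhang \cite{BLYZ}, proved in the recent preprint \cite{OAI}. For $p<0$ the answer depends on $K$. For the ball, \eqref{eq:U} holds when $p>-n$ by the theorem of Brendle--Choi--Daskalopoulos \cite{BCD}, and \eqref{eq:M} at $p=-n$ is the Blaschke--Santal\'o inequality. On the other hand, for each $p<0$ there are smooth even data with many solutions \cite{FHS}. This work shows how far into the negative range one can go when the curvature of $K$ is pinched.

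\subsection{Main Results}
Let $\K^2_{+,e}$ (respectively $\K^{2,\omega}_{+,e}$, $0<\omega<1$) consist of the bodies in $\K_e$ with $C^2$ (respectively $C^{2,\omega}$) boundary of positive curvature. We call $K\in\K^2_{+,e}$ \emph{$\gamma$-pinched} if for some $\ell\in\mathrm{GL}(n,\R)$
\begin{equation}\label{eq:pinch}
I\le D^2\tfrac12\norm{x}_{\ell K}^2\le\gamma I\qquad\forall x\ne0.
\end{equation}
This is the hypothesis of Ivaki--Milman \cite{IM}. For $\gamma>1$, let $d=d(n,\gamma)$ be the unique positive solution of
\begin{equation}\label{eq:d}
d\,\log\Big(1+\frac{\gamma^2d}{8n(\gamma-1)}\Big)=160\log\Big(n+\frac1d\Big).
\end{equation}

\begin{theorem}\label{thm:ineq}
Let $K$ be $\gamma$-pinched, $\gamma>1$. Then \eqref{eq:M} holds whenever
\[
-\frac n\gamma+d(n,\gamma)\le p<0,
\]
with equality only if $L$ is a dilate of $K$. In particular, this is so for all negative $p\ge-\frac n\gamma+54\sqrt{\frac n\gamma\log n}$.
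\end{theorem}

For fixed $n$ we have $d\to0$ as $\gamma\searrow1$, so the range tends to the optimal range $(-n,0)$. The theorem is also sharp to leading order for fixed $\gamma$ as $n\to\infty$:

\begin{proposition}\label{prop:sharp}
Let $\gamma>1$ and $\eta>0$. In all large even dimensions there is a smooth $\gamma$-pinched body for which \eqref{eq:M} fails for every $p<-(\frac1\gamma+\eta)n$.
\end{proposition}

Uniqueness also holds in a range proportional to the dimension.

\begin{theorem}\label{thm:uniq}
For every $\gamma\ge1$ there are $\theta>0$ and $n_0$, depending only on $\gamma$, such that \eqref{eq:U} holds for all $n\ge n_0$, all $\gamma$-pinched $K\in\K^{2,\omega}_{+,e}$ and all $p\in[-\theta n,1)$.
\end{theorem}

Theorem \ref{thm:ineq} rests on the following inequality, which has no error term. For $\gamma=1$ it is the Blaschke--Santal\'o inequality.

\begin{theorem}\label{thm:BS}
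Let $K$ be $\gamma$-pinched. Then for all $L\in\K_e$,
\begin{equation}\label{eq:BS}
\int_{\S^{n-1}}\Big(1-\frac1\gamma+\frac1\gamma\,\frac{h_L^2}{h_K^2}\Big)^{-n/2}d\bar V_K\le\Big(\frac{V(K)}{V(L)}\Big)^{1/\gamma}.
\end{equation}
Consequently, \eqref{eq:M} holds in weak form at $p=-n/\gamma$:
\begin{equation}\label{eq:weak}
\bar V_K\{h_L\le\delta h_K\}\le\delta^{n/\gamma}\Big(\frac{V(K)}{V(L)}\Big)^{1/\gamma}\qquad\forall\delta>0.
\end{equation}
\end{theorem}

Our last result explains why global arguments are needed.

\begin{theorem}\label{thm:counter}
For every $n\ge2$ there are $p\in(-n,0)$ and a smooth path $(K_s)_{0\le s\le s_0}$ of smooth bodies in $\K^2_{+,e}$, with $K_0=B_2^n$, such that $\lambda_{1,e}(K_s)>n-p$ for all $s$, while both \eqref{eq:U} and \eqref{eq:M} fail for $K_{s_0}$.
\end{theorem}

\subsection{Comparison with previous work}
Ivaki and Milman proved that a $\gamma$-pinched body, $\gamma>1$, satisfies $\lambda_{1,e}(K)>n-1+\frac{n+1}\gamma$ \cite[Theorem 3.1]{IM}. From this they inferred \eqref{eq:U} and \eqref{eq:M} for $p\ge1-\frac{n+1}\gamma$ \cite[Theorem 1.2]{IM}. The inference uses the principle, formulated in \cite[Theorem 2.6]{IM} after \cite[Theorem 2.1]{Mil}, that the bound $\lambda_{1,e}>n-p$ along a path starting at the ball implies \eqref{eq:U}. Theorem \ref{thm:counter} refutes this principle. (The erratum to \cite{Mil} concerns a different point.) The spectral estimate is not affected, but for $p<0$ the global conclusions of \cite{IM} are left without proof.

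Theorems \ref{thm:ineq} and \ref{thm:uniq} establish those conclusions by other means, though not in the whole range stated in \cite{IM}. For the inequality we reach the same leading term and show that it is optimal, and \eqref{eq:weak} holds beyond the stated exponent. For uniqueness we obtain the correct order in $n$, but only in high dimensions and with an unspecified $\theta(\gamma)$. We do not know whether \eqref{eq:U} and \eqref{eq:M} hold for all $p\ge1-\frac{n+1}\gamma$.

The other positive results for $p<0$ known to us are perturbative, as in \cite{BCLS}, or require further symmetry, as in the weighted Santal\'o inequalities of \cite{CKLR} and in Shan's theorem for irreducible groups \cite{Shan}. By contrast, \eqref{eq:pinch} allows the density of $S_pK$ to oscillate by a factor exponential in $n$.

The idea of proving a Santal\'o inequality by combining a semigroup with the Brascamp--Lieb inequality is due to Nakamura--Tsuji \cite{NT}; see also \cite{CGNT}. We replace the heat flow by the Newton--Langevin diffusion of \cite{Chewi}, which allows us to avoid third derivatives of the norm. The proof of Theorem \ref{thm:uniq} applies the local Brunn--Minkowski inequality to the position vector of the unknown solution, as was done for the ball in \cite{IM2}, and compares metrics as in \cite{IM}. What is new there is a two-body test field and the control of the normals where $h_L/h_K$ is small.

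\section{Preliminaries}

Our statements are invariant under applying one linear map to both $K$ and $L$, so we assume $\ell=I$ in \eqref{eq:pinch}. Throughout,
\[
c=\frac1\gamma,\qquad Q=\frac n\gamma,\qquad r=\frac{h_L}{h_K},\qquad\E f=\int_{\S^{n-1}}f\,d\bar V_K.
\]

\subsection{Passage to measures on $\R^n$}\label{sec:gauss}
Let $U=\frac12\norm\cdot_K^2$. Its Legendre transform is $U^*=\frac12h_K^2$, and $U^*\circ\nabla U=U$. The integral $\int e^{-U}$ equals $V(K)$ times a dimensional constant. Let $\mu$ be the probability measure with density proportional to $e^{-U}$, and let $\nu=(\nabla U)_\#\mu$. If $X\sim\mu$ and $Y=\nabla U(X)$, polar integration shows that
\begin{equation}\label{eq:polar}
h_K(Y)^2=\norm X_K^2\sim\chi^2_n\ \text{ is independent of }\ Y/|Y|\sim\bar V_K.
\end{equation}

We use the Brascamp--Lieb inequality: if $\sigma\propto e^{-W}$ is a probability measure with $D^2W>0$, then $\operatorname{Var}_\sigma f\le\int(D^2W)^{-1}(\nabla f,\nabla f)\,d\sigma$. Since $D^2U\ge I$, the measure $\mu$ has three further properties \cite{BGL}. It satisfies $\operatorname{Ent}_\mu(w^2)\le2\int|\nabla w|^2d\mu$. It is a $1$-Lipschitz image of the standard Gaussian measure. Finally,
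\begin{equation}\label{eq:iso}
\mathcal N^{-1}(\mu(S+tB_2^n))\ge\mathcal N^{-1}(\mu(S))+t,
\end{equation}
where $\mathcal N$ is the standard normal distribution function.

\subsection{Centro-affine calculus}\label{sec:ca}
For the following facts see \cite[Section 2]{IM} and \cite{KM}. Let $X_K=Dh_K$, let $A_K$ be the restriction of $D^2h_K$ to $T\S^{n-1}$, and let $g_K=A_K/h_K$. We write $|\nabla f|_K$ for the norm of the $g_K$-gradient. In the scalar product $P=D^2U(X_K)$, the vector $X_K$ has unit length and is orthogonal to the image of $dX_K$, and $dX_K$ is an isometry from $g_K$. The operator $\Delta_K$ satisfies
\[
\Delta_Kr+(n-1)r=\tr(A_K^{-1}A_L),\qquad\E[f_1\Delta_Kf_2]=-\E\langle\nabla f_1,\nabla f_2\rangle_K.
\]
The local Brunn--Minkowski inequality states that, for every body in $\K^2_{+,e}$,
\begin{equation}\label{eq:localBM}
\E f=0\ \Rightarrow\ (n-1)\E f^2\le\E|\nabla f|_K^2.
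\end{equation}
The eigenvalue $\lambda_{1,e}(K)$ is the infimum of $\E|\nabla f|_K^2/\E f^2$ over even $f\neq0$ of mean zero.

The $0$-homogeneous function $\tilde w(x)=w(\nabla U(x)/|\nabla U(x)|)$ satisfies $(D^2U)^{-1}(\nabla\tilde w,\nabla\tilde w)=|\nabla w|_K^2/\norm x_K^2$. The logarithmic Sobolev inequality for $\mu$ and \eqref{eq:polar} therefore give, for $n\ge3$,
\begin{equation}\label{eq:LSI}
\operatorname{Ent}_{\bar V_K}(w^2)\le\frac{2\gamma}{n-2}\,\E|\nabla w|_K^2.
\end{equation}

\section{An anisotropic Blaschke--Santal\'o inequality}

In this section $U$ need not be homogeneous; $\mu$ and $\nu$ are defined from $U$ as before.

\begin{theorem}\label{thm:func}
Let $U$ be even, with $U-\frac12|x|^2$ and $\frac\gamma2|x|^2-U$ convex. Then for every even convex $W:\R^n\to(-\infty,\infty]$ with $\int e^{-W}>0$,
\begin{equation}\label{eq:func}
\int e^{-W}\cdot\Big(\int e^{-c(W^*-U^*)}d\nu\Big)^\gamma\le\int e^{-U}.
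\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:BS}]
Take $U=\frac12\norm\cdot_K^2$ and $W=\frac12\norm\cdot_L^2$. Then $W^*-U^*=\frac12h_K^2(r^2-1)$. By \eqref{eq:polar}, the inner integral in \eqref{eq:func} equals $\E(1-c+cr^2)^{-n/2}$, which gives \eqref{eq:BS}. For \eqref{eq:weak}, apply \eqref{eq:BS} to $L/\delta$: the integrand is at least $1$ on $\{r\le\delta\}$.
\end{proof}

\begin{lemma}\label{lem:core}
Let $U$ be as in Theorem \ref{thm:func} and smooth. Let $W$ be finite and even, with $W-\kappa|z|^2$ convex for some $\kappa>0$ and $|\nabla W(z)|\le C(1+|z|)$. For a.e.\ $z$ put
\[
y=\nabla W(z),\quad x=\nabla U^*(y),\quad v=z-x,\quad P=D^2U(x),\quad M=D^2W(z),
\]
where $M$ is the Alexandrov Hessian. Then
\[
\int\big(\tr(PM^{-1})-n-v\cdot y\big)e^{-W}dz\ge\int|v|^2e^{-W}dz.
\]
\end{lemma}

\begin{proof}
First replace $W$ by its convolution with an even mollifier, so that $W$ is smooth and $M$ grows at most linearly. The field $v$ is odd, and $Dv=I-P^{-1}M$. Applying the Brascamp--Lieb inequality to its components gives $\int|v|^2e^{-W}\le\int\tr N\,e^{-W}$, where
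\[
N=Dv\,M^{-1}(Dv)^T=M^{-1}-2P^{-1}+P^{-1}MP^{-1}\ge0.
\]
Since $P\ge I$,
\[
\tr N\le\tr(PN)=\tr(PM^{-1})-2n+\operatorname{div}_zx.
\]
Integration by parts gives $\int\operatorname{div}_zx\,e^{-W}=\int x\cdot y\,e^{-W}$ and $n\int e^{-W}=\int z\cdot y\,e^{-W}$. This proves the claim for the mollified function. The mollifications are at least $W$, their inverse Hessians are uniformly bounded, and their gradients and Hessians converge a.e. Dominated convergence completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:func}]
We first prove
\begin{equation}\label{eq:f}
\int e^{-(U^*+f)^*}\cdot\Big(\int e^{-cf}d\nu\Big)^\gamma\le\int e^{-U}
\end{equation}
for smooth even $f$ which are constant outside a compact set. Mollifying $U$ preserves the hypotheses and changes $U$, $U^*$ and $\nabla U$ by uniformly small amounts. So we may assume that $U$ is smooth, with bounded derivatives of every order at least two.

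Put $P(y)=(D^2U^*(y))^{-1}$ and
\[
\mathcal Lu=\tr(P\,D^2u)-y\cdot\nabla u.
\]
Integration by parts in the variable $x=\nabla U^*(y)$ shows that $\int u_1\mathcal Lu_2\,d\nu=-\int P(\nabla u_1,\nabla u_2)\,d\nu$. The Brascamp--Lieb inequality for $\mu$ says that this Dirichlet form dominates $\operatorname{Var}_\nu$.

Let $u_t$ be the bounded solution of $\partial_tu=\mathcal Lu$ with $u_0=e^{-cf}$. It is given by the diffusion $dY_t=-Y_t\,dt+\sqrt{2P(Y_t)}\,dB_t$, whose coefficients have bounded derivatives of all positive orders. Hence $u_t$ is even, lies between $\min u_0$ and $\max u_0$, and has spatial derivatives bounded locally uniformly in $t$. Moreover, $u_t\to\int u_0\,d\nu$ in $L^2(\nu)$. The function $f_t=-\gamma\log u_t$ satisfies
\begin{equation}\label{eq:flow}
\partial_tf_t=\tr(P\,D^2f_t)-y\cdot\nabla f_t-cP(\nabla f_t,\nabla f_t).
\end{equation}

Set $F_t=U^*+f_t$, $W_t=F_t^*$ and $Z(t)=\int e^{-W_t}$. We claim that $Z$ is non-decreasing. The function $F_t$ need not be convex, but $W_t$ is, and $W_t-U$ is bounded. Let $z$ be a point at which $W_t$ is twice differentiable, with Hessian $M$. The supremum defining $W_t(z)$ is attained only at $y=\nabla W_t(z)$. There $z=\nabla F_t(y)$, that is,
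\[
\nabla f_t(y)=z-\nabla U^*(y)=v.
\]
In particular $|y|\le C(1+|z|)$. Expanding $W_t(z+h)+F_t(y+k)\ge(z+h)\cdot(y+k)$ to second order shows that $M$ is invertible and $M^{-1}\le D^2F_t(y)$. As $D^2F_t$ is bounded, $W_t$ is uniformly convex, and Lemma \ref{lem:core} applies to it. Since $D^2f_t=D^2F_t-P^{-1}$ and $cP\le I$, equation \eqref{eq:flow} gives
\[
\partial_tf_t(y)\ge\tr(PM^{-1})-n-v\cdot y-|v|^2.
\]
The maximizer being unique, $\partial_tW_t(z)=-\partial_tf_t(y)$. The difference quotients are $O(1+|z|)$, so we may differentiate under the integral sign. By Lemma \ref{lem:core},
\[
Z'(t)=\int\partial_tf_t(\nabla W_t)\,e^{-W_t}\ge0.
\]
Testing the supremum at $y=\nabla U(z)$ gives $W_t\ge U-f_t\circ\nabla U$. Therefore
\[
Z(0)\le Z(t)\le\int e^{-U}\cdot\int u_t^{-\gamma}d\nu\longrightarrow\int e^{-U}\cdot\Big(\int u_0\,d\nu\Big)^{-\gamma}
\]
as $t\to\infty$, which is \eqref{eq:f}.

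The first factor in \eqref{eq:f} is increasing in $f$. Approximating boundedly and pointwise from above, we obtain \eqref{eq:f} for all bounded continuous even $f$. Finally, given $W$, let $W_R$ equal $W$ on $RB_2^n$ and $+\infty$ elsewhere. Its transform $W_R^*\le W^*$ is finite and continuous. Take $f=\max(\min(W_R^*-U^*,R),-R)$. Then
\[
(U^*+f)^*\le\max(W_R,U-R),\qquad e^{-cf}\ge\min\big(e^{-c(W^*-U^*)},e^{cR}\big).
\]
Letting $R\to\infty$ gives \eqref{eq:func} by monotone convergence.
\end{proof}

\section{The $L^p$-Minkowski inequality}

We normalize $V(L)=V(K)$ and write $m(\delta)=\bar V_K\{r\le\delta\}$, so that $m(\delta)\le\delta^Q$ by \eqref{eq:weak}. The integrand of \eqref{eq:BS} is bounded and cannot control $r^p$ where $r$ is small. The next lemma shows that such normals force $L$ to miss a definite part of a slightly shrunken copy of $K$.

\begin{lemma}\label{lem:tail}
Let $0<b\le\frac1{2n}$, $t=1-b$ and $L'=\conv(L\cup tK)$. Put $g=\min\big(1,\frac{V(L')}{V(L)}-1\big)$. Then for $0<\delta\le1-2b$,
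\[
m(\delta)\le144\,b^{-3}\,g\,\delta^{Q(1-\frac{2b}{1-\delta})}.
\]
\end{lemma}

\begin{proof}
Assume $m=m(\delta)>0$ and put $\delta'=m^{1/Q}\le\delta$. Let $U,W,W'$ be half the squared gauges of $K,L,L'$, and let $Z=\int e^{-U}=\int e^{-W}$. Let $\nu_\Omega$ be $\nu$ conditioned on the cone $\Omega=\{h_L\le\delta h_K\}$. Its density on $\Omega$ is
\[
\varrho=(mZ)^{-1}e^{-U^*}\det D^2U^*.
\]
Let $z=\nabla u(y)$ be the Brenier map from $\nu_\Omega$ to $e^{-W}/Z$. By uniqueness of this map we may take the convex function $u$ even. Write $\E_\Omega$ for integration over $y\sim\nu_\Omega$. By \eqref{eq:polar}, both $2U^*(y)$ and $2W(z)$ have law $\chi_n^2$.

\emph{Step 1: $\E_\Omega[z\cdot y]\ge n\delta'$.}
The functions $u(y)$ and $u^*(z)$ are bounded below and have sum $z\cdot y$, so both are integrable. Apply \eqref{eq:func} to $su^*(\cdot/s)$, $s>0$, whose transform is at most $su$. By Jensen's inequality,
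\[
\int e^{-su^*(\cdot/s)}\ge s^nZe^{\frac n2-s\E_\Omega u^*(z)},\qquad\int e^{-c(su-U^*)}d\nu\ge m\,e^{-c(s\E_\Omega u-\frac n2)}.
\]
Hence $s\,\E_\Omega[z\cdot y]\ge n+n\log s+\gamma\log m$. Take $s=1/\delta'$.

\emph{Step 2: interpolation.}
Define $\lambda\in(0,1]$ by $(1-\lambda)\delta'+\lambda t=\delta+b$, and let
\[
\Psi=(1-\lambda)\nabla u+\lambda t\nabla U^*.
\]
This is the gradient of a strictly convex function, hence injective. By convexity and $L,tK\subset L'$,
\begin{equation}\label{eq:Wprime}
W'(\Psi(y))\le(1-\lambda)W(z)+\lambda U^*(y).
\end{equation}
The equation $e^{-W(z)}\det D^2u=Z\varrho$ holds $\nu_\Omega$-a.e. \cite{McC}. Together with the log-concavity of the determinant and $t^n\ge\frac12$, it gives
\[
e^{-W'(\Psi)}\det D\Psi\ge Z\varrho\,(t^nm)^\lambda\ge\tfrac12Z\varrho\,m^\lambda.
\]
Put $D=(W-W')\circ\Psi\ge0$. The change of variables formula for gradients of convex functions \cite{McC} yields
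\begin{equation}\label{eq:gain}
\frac{V(L')}{V(L)}-1=\frac1Z\int e^{-W'}\big(1-e^{-(W-W')}\big)\ge\frac{m^\lambda}2\,\E_\Omega\big[1-e^{-D}\big].
\end{equation}

\emph{Step 3: $D$ is not too small.}
On $\Omega$ we have $W^*\le\delta^2U^*$, so
\[
W(\Psi)\ge\Psi\cdot y/\delta-W^*(y/\delta)\ge\Psi\cdot y/\delta-U^*(y).
\]
With \eqref{eq:Wprime} and $y\cdot\nabla U^*=2U^*$, this gives $\delta D\ge T$, where
\[
T=(1-\lambda)z\cdot y+2\lambda tU^*(y)-\delta\big[(1+\lambda)U^*(y)+(1-\lambda)W(z)\big].
\]
Step 1 and the choice of $\lambda$ give $\E_\Omega T\ge nb$. Also $T\le W(z)+3U^*(y)$, so $\E_\Omega T_+^2\le4n(n+2)\le9n^2$. By Cauchy--Schwarz, the event $T\ge nb/2$ has probability at least $b^2/36$. On this event $D\ge b$, and so $1-e^{-D}\ge b/2$. Now \eqref{eq:gain} gives $g\ge b^3m^\lambda/144$.

It remains to estimate $m^{1-\lambda}$. We have $1-\lambda\ge\frac{1-2b-\delta}{1-\delta'}$, and $x\mapsto\frac{\log(1/x)}{1-x}$ is decreasing on $(0,1)$. Thus
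\[
\log\frac1{m^{1-\lambda}}\ge Q(1-2b-\delta)\frac{\log(1/\delta')}{1-\delta'}\ge Q\Big(1-\frac{2b}{1-\delta}\Big)\log\frac1\delta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ineq}]
Assume $q:=Q-d>0$. By Jensen's inequality it suffices to show that $\E r^{-q}\le1$, with equality only if $r\equiv1$. Put
\[
\varepsilon=nc(1-c),\qquad s_1=\tfrac12\log\Big(1+\frac d{8\varepsilon}\Big),\qquad\delta_1=e^{-s_1}.
\]
Equation \eqref{eq:d} says that $\delta_1^{d/2}=(n+\frac1d)^{-40}$. As $d<n$, it follows that $s_1\ge\frac1n$ and $1-\delta_1\ge\frac1{2n}$. It also gives $d^2\ge880\varepsilon\ge880(1-c)d$, so $d\ge8(1-c)$. Set
\[
d_1=\min(d,1),\qquad b=\frac{d_1}{8n^2},\qquad\eta=\frac{d_1b}4,
\]
and let $t,L',g$ be as in Lemma \ref{lem:tail}.

\emph{A pointwise comparison.} In the variable $s=-\log r$, define
\begin{gather*}
\phi(s)=(1-c+ce^{-2s})^{-n/2},\qquad H(s)=\frac Qq(e^{qs}-1),\\
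\Phi(s)=(1-\eta)\phi(s)+\eta\,\phi(\min(s,-\log t)).
\end{gather*}
We claim that $H<\Phi-1$ on $(-\infty,s_1]\setminus\{0\}$. Both sides vanish at $0$. The function $k=\log(\phi'/H')$ satisfies $k(0)=0$ and
\[
k'(s)=d-2(1-c)-(n+2)\,\frac{c(1-c)(1-e^{-2s})}{1-c+ce^{-2s}}.
\]
For $s<0$ this is positive, so $k<0$ and $\Phi'<H'$ there. For $0\le s\le s_1$,
\[
k'(s)\ge d-2(1-c)-2\varepsilon(e^{2s}-1)\ge\frac d2.
\]
Hence $\Phi'>H'$ for $0<s<-\log t$. For $-\log t<s\le s_1$ we have $s\ge b$, and so $\Phi'/H'\ge(1-\eta)e^{2\eta}>1$. This proves the claim. Since $\Phi$ is increasing, we get for every $s$
\begin{equation}\label{eq:pointwise}
H(s)\le\Phi(s)-1+Q\int_0^{\delta_1}\delta^{-q-1}\mathbf 1_{\{r\le\delta\}}\,d\delta,
\end{equation}
with strict inequality unless $s=0$.

\emph{Integration.} Note that $h_{L'}/h_K=\max(r,t)$. Applying \eqref{eq:BS} to $L$ and to $L'$ gives
\[
\E\Phi\le1-\eta+\eta(1+g)^{-c}\le1-\frac{\eta cg}4.
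\]
For $\delta\le\delta_1$ we have $\frac{2bQ}{1-\delta}\le4bn^2\le\frac d2$, so Lemma \ref{lem:tail} gives $m(\delta)\le144b^{-3}g\,\delta^{q+d/2}$. Integrating \eqref{eq:pointwise},
\[
\frac Qq(\E r^{-q}-1)\le-\frac{\eta cg}4+\frac{288\,Qg}{b^3d}\,\delta_1^{d/2}\le-\frac{\eta cg}4\Big(1-2^{25}n^9d_1^{-6}\delta_1^{d/2}\Big).
\]
The right side is non-positive, because $2^{25}n^9d_1^{-6}\le(n+\frac1d)^{40}$. As $\bar V_K$ has full support, equality forces $r\equiv1$.

For the last assertion of the theorem, let $d_0=54\sqrt{Q\log n}$ and suppose $d_0<Q$, so that $d_0\ge1$. At $d_0$, the left side of \eqref{eq:d} is at least $d_0^2/(9Q)=324\log n$, and the right side is at most $320\log n$. Hence $d\le d_0$.
\end{proof}

\section{Uniqueness}

Let $K\in\K^{2,\omega}_{+,e}$ be $\gamma$-pinched, and let $L\in\K_e$ satisfy $S_pL=S_pK$. Put $q=-p\in(-1,\theta n]$. By Caffarelli's regularity theory, $L\in\K^{2,\omega}_{+,e}$ (see \cite{CW,Mil}). The equation says that $V_L=r^{-q}V_K$. We will only use that these two measures are proportional, so we are free to dilate $L$. It is enough to show that
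\[
G:=\E\big[r^{-q}|\nabla r|_K^2\big]
\]
vanishes: then $L$ is a dilate of $K$, and the equation forces $L=K$.

In this section $C,C_1$ denote positive constants depending only on $\gamma$. We take $\theta$ small in terms of $\gamma$, and then $n$ large in terms of $\gamma$ and $\theta$.

\begin{lemma}\label{lem:two}
For every $\kappa\ge0$ we have $G\le2\gamma J_\kappa$, where $J_\kappa=\E\big[r^{-q}(r-\kappa/r)^2\big]$.
\end{lemma}

\begin{proof}
Let $\rho=1/r$ and $B=A_K^{-1}A_L$, and consider the odd map
\[
F=X_L-\kappa\rho X_K:\S^{n-1}\to\R^n.
\]
Since $X_L=rX_K+dX_K(\operatorname{grad}_{g_K}r)$, Section \ref{sec:ca} gives
\begin{equation}\label{eq:F}
|F|_P^2=(r-\kappa\rho)^2+|\nabla r|_K^2.
\end{equation}
Let $e_i$ be a $g_K$-orthonormal eigenbasis of $B$, with eigenvalues $b_i$. It is $g_L$-orthogonal, with $g_L(e_i,e_i)=b_i/r$, and
\[
dF(e_i)=(b_i-\kappa\rho)\,dX_K(e_i)-\kappa\,d\rho(e_i)X_K.
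\]
Measuring $dF$ with $g_L$ in the source and $P$ in the target, we obtain
\[
|dF|^2_{g_L,P}=r\tr B-2\kappa(n-1)+\kappa^2\big(\rho\tr B^{-1}+|\nabla\rho|_L^2\big).
\]
We integrate this against $r^{-q}\bar V_K$, which is a multiple of $V_L$. Since $\tr B^{-1}=\Delta_L\rho+(n-1)\rho$, integration by parts on $L$ replaces the last bracket by $(n-1)\rho^2$. Since $\tr B=\Delta_Kr+(n-1)r$, integration by parts on $K$ gives
\[
\E[r^{1-q}\tr B]=(q-1)G+(n-1)\E r^{2-q}.
\]
Altogether,
\[
\E\big[r^{-q}|dF|^2_{g_L,P}\big]=(q-1)G+(n-1)J_\kappa.
\]
Now apply \eqref{eq:localBM} for the body $L$ to the Euclidean components of $F$, and use $I\le P\le\gamma I$ and \eqref{eq:F}:
\[
\frac{n-1}\gamma(G+J_\kappa)\le(q-1)G+(n-1)J_\kappa.
\]
For $\theta\le\frac1{4\gamma}$ we have $\gamma(q-1)\le\frac{n-1}2$, and the lemma follows.
\end{proof}

We next prove a relative small-ball estimate. Put $R=\sqrt{4+10\gamma}$.

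\begin{lemma}\label{lem:small}
Let $M\in\K_e$ with $M\subset RB_2^n$, and let $r_0=h_M/h_K$. Suppose that $\bar V_K\{r_0\ge\frac78\}\ge e^{-\theta n}$. Then
\[
\bar V_K\{r_0\le\delta\}\le\delta^{n/C}\,\bar V_K\{r_0\le\tfrac34\}\qquad\forall\delta\in(0,\tfrac12].
\]
\end{lemma}

\begin{proof}
Write $m_*=\bar V_K\{r_0\le\frac34\}$. Regard $r_0$ as the function $h_M(\nabla U(x))/\norm x_K$ on $(\R^n,\mu)$. It is independent of $\norm x_K$, and its gradient is at most $C/\norm x_K$. The set $\{\norm x_K\ge\sqrt n/2\}$ has measure at least $\frac12$. Moving one of its points by at most $t=\sqrt n/C_1$ changes $r_0$ by at most $\frac1{16}$.

Apply \eqref{eq:iso} to the part of this set where $r_0\ge\frac78$. Its measure is at least $\frac12e^{-\theta n}\ge\mathcal N(-\sqrt{2\theta n})$. For small $\theta$ we obtain
\begin{equation}\label{eq:median}
\bar V_K\{r_0\ge\tfrac{13}{16}\}\ge\tfrac12,
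\end{equation}
and in particular $m_*\le\frac12$. Next apply \eqref{eq:iso} to the part where $r_0\le\frac12$. As $\mathcal N(-u-t)\le e^{-t^2/2}\mathcal N(-u)$ for $u\ge0$, we get
\[
\bar V_K\{r_0\le\tfrac12\}\le2e^{-n/(2C_1^2)}m_*.
\]
This proves the lemma for $\delta\ge\delta_0$, for any fixed $\delta_0=\delta_0(\gamma)>0$.

For smaller $\delta$, let $\sigma$ be the uniform probability measure on $\S^{n-1}$. By \eqref{eq:pinch}, on the sphere $\gamma^{-1/2}\le h_K\le1$ and $\gamma^{-n}\le h_K^{n+1}\det A_K=\det D^2U^*\le1$. Hence
\begin{equation}\label{eq:density}
C^{-n}\sigma\le\bar V_K\le C^n\sigma.
\end{equation}
By \eqref{eq:median} and \eqref{eq:polar}, $\int h_M\,d\nu\ge\sqrt n/C$. The even measure $\nu$ is a $\gamma$-Lipschitz image of the standard Gaussian measure. So the Maurey--Pisier inequality \cite[Theorem 2.2]{Pis} bounds $\int h_M\,d\nu$ by $\frac\pi2\gamma$ times the Gaussian mean of $h_M$. Thus $\int h_M\,d\sigma\ge1/C$, while $h_M\le R|\cdot|$. By the Dvoretzky--Milman theorem \cite{AGM}, there is a subspace $E$ of dimension $k\ge n/C$ on which $h_M\ge|\cdot|/C$.

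Among the sections of $\{h_M\le\delta\}$ parallel to $E$, the central one has the largest volume, and it lies in $C\delta B_2^n$. Fubini's theorem and \eqref{eq:density} give
\[
\bar V_K\{r_0\le\delta\}\le C^n\,\frac{V(B_2^n\cap\{h_M\le\delta\})}{V(B_2^n)}\le C^n\delta^k,
\]
with a larger $C$ in the last step. On the sphere $r_0$ is $C$-Lipschitz. So if $\{r_0\le\delta\}$ is non-empty, then $\{r_0\le\frac34\}$ contains a cap of radius $1/C$, and $m_*\ge C^{-n}$. Hence $\bar V_K\{r_0\le\delta\}\le C^n\delta^km_*$, which is at most $\delta^{k/2}m_*$ for $\delta\le\delta_0(\gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniq}]
Let $a=q-2$; for large $n$ we have $|a|\le\theta n$. Dilate $L$ so that $\E r^{-a}=1$, or so that $\E\log r=0$ if $a=0$. Lemma \ref{lem:two} with $\kappa=0$ gives
\begin{equation}\label{eq:G}
G\le2\gamma.
\end{equation}

\emph{Step 1: an entropy bound.} Put $\psi(r)=\int_0^{\log r}se^{-as}ds\ge0$. For $a\ne0$,
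\[
a^2\psi(r)=r^{-a}(u-1+e^{-u}),\qquad u=-a\log r,
\]
so $a^2\E\psi=\operatorname{Ent}_{\bar V_K}(r^{-a})$. By \eqref{eq:LSI} with $w=r^{-a/2}$, or by \eqref{eq:localBM} if $a=0$,
\begin{equation}\label{eq:psi}
\E\psi\le CG/n.
\end{equation}
Since $u-1+e^{-u}\ge\frac13\min(u^2,|u|)$, we have $r^{-a}\min(\log^2r,1)\le3(1+|a|)\psi$. Therefore
\begin{equation}\label{eq:bulk}
\E\big[r^{-a}\min(\log^2r,1)\big]\le C\theta G.
\end{equation}

\emph{Step 2: truncating $L$.} Let $M=L\cap RB_2^n$ and $r_0=h_M/h_K\le r$. By \eqref{eq:F} with $\kappa=0$, $|X_L|^2\le r^2+|\nabla r|_K^2$. Hence
\begin{equation}\label{eq:r0}
r_0=r\quad\text{wherever }r\le2\text{ and }|\nabla r|_K^2\le10\gamma.
\end{equation}
Consider the set $A=\{|\log r|\le\frac1{20},\ |\nabla r|_K^2\le10\gamma\}$ and the probability measure $r^{-a}\bar V_K$. By \eqref{eq:G} and \eqref{eq:bulk}, the first condition fails with probability at most $\frac14$. By \eqref{eq:G}, the first holds and the second fails with probability at most $e^{1/10}/5<\frac14$. Thus
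\[
\bar V_K(A)\ge\tfrac12e^{-|a|/20}\ge e^{-\theta n}.
\]
On $A$ we have $r_0=r>\frac78$, so Lemma \ref{lem:small} applies.

\emph{Step 3: the lower tail.} By \eqref{eq:r0}, the set $\{r_0\le\frac34\}$ is covered by
\[
\{|\log r|\ge\tfrac1{2n}\}\quad\text{and}\quad\{|\log r|<\tfrac1{2n},\ |\nabla r|_K^2>10\gamma\}.
\]
On the first set $\psi\ge1/(Cn^2)$, and on the second $r^{-q}|\nabla r|_K^2\ge1$. With \eqref{eq:psi} this gives $\bar V_K\{r_0\le\frac34\}\le CnG$. Since $r_0\le r$ and $0<q+2\le2\theta n$, Lemma \ref{lem:small} yields
\[
\E\big[r^{-q-2}\mathbf 1_{\{r<1/2\}}\big]\le CnG\sum_{j\ge1}2^{4j\theta n-jn/C}\le\theta G
\]
for small $\theta$ and large $n$.

\emph{Step 4: conclusion.} We have $J_1=\E[r^{-a}(1-r^{-2})^2]$. The integrand is at most $Cr^{-a}\min(\log^2r,1)$ for $r\ge\frac12$, and at most $r^{-q-2}$ for $r<\frac12$. By Lemma \ref{lem:two}, \eqref{eq:bulk} and Step 3,
\[
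G\le2\gamma J_1\le C\theta G.
\]
For small $\theta$ this forces $G=0$.
\end{proof}

\section{Sharpness and failure of the local-to-global principle}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Fix $\gamma'\in(1,\gamma)$ with $1/\gamma'<1/\gamma+\eta$. Let $\chi$ be smooth and even, with $\chi(0)=0$ and $0\le\chi''\le\chi''(0)=\frac{\gamma'-1}2$, and with $\chi''$ supported in $[-w,w]$. For $x=(x',x'')\in\R^{n/2}\times\R^{n/2}$ define
\[
\tau=\frac{|x'|^2-|x''|^2}{|x|^2},\qquad\norm x_K^2=|x|^2(1+\chi(\tau)).
\]
On $[-1,1]$ both $\chi$ and $\chi'$ are $O(w)$. Also $|x|^2|\nabla\tau|^2=4(1-\tau^2)$, and $|x|^2D^2\tau$ is bounded in operator norm. Hence, uniformly in $n$,
\[
D^2U=I+\tfrac12|x|^2\chi''(\tau)\,\nabla\tau\otimes\nabla\tau+O(w).
\]
For small fixed $w$, the body $K$ is therefore $\gamma$-pinched.

Use $\tau$, restricted to $\partial K$, as a test function. It is even and has mean zero. Write $\tau=\tanh2s$. Under the cone measure, $s$ has density proportional to $e^{-n\beta(s)}$, where
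\[
e^{2\beta(s)}=\cosh(2s)\,(1+\chi(\tanh2s)).
\]
The function $\beta$ has a unique minimum at $0$, with $\beta''(0)=1+\gamma'$. By Laplace's method, $\E\tau^2=(4+o(1))/(n(1+\gamma'))$. The quantity $|\nabla\tau|_K^2=\norm x_K^2(D^2U)^{-1}(\nabla\tau,\nabla\tau)$ is a continuous function of $\tau$ which does not depend on $n$, and it equals $4/\gamma'$ at $\tau=0$. So
\[
\lambda_{1,e}(K)\le\Big(1+\frac1{\gamma'}+o(1)\Big)n.
\]
Since \eqref{eq:M} implies $\lambda_{1,e}(K)\ge n-p$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Let $Y=\operatorname{Re}(x_1+ix_2)^6$, a spherical harmonic of degree six. For small $s$, define $K_s$ by $h_{K_s}=1+sY$. We show that the spectrum changes only to second order in $s$, whereas \eqref{eq:M} fails to first order.

For the ball, $\lambda_{1,e}=2n$, and the eigenspace $\mathcal H_2$ consists of the harmonic quadratic forms. By analytic perturbation theory \cite[Chapter VII]{Kato}, the eigenvalues issuing from $2n$ are analytic in $s$. Their derivatives at $0$ are the eigenvalues of the quadratic form
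\[
\mathcal T(Y,f)=\frac d{ds}\Big|_{s=0}\int\big(|\nabla f|_{K_s}^2-2nf^2\big)\,d\bar V_{K_s},\qquad f\in\mathcal H_2.
\]
This expression is linear in $Y$ and is unchanged when $Y$ and $f$ are rotated together. Rotate both through an angle $\vartheta$ in the $(x_1,x_2)$-plane. The result is a trigonometric polynomial in $\vartheta$ with frequencies among $\pm6+j$, $|j|\le4$. It is constant and has mean zero, so $\mathcal T(Y,\cdot)=0$. Consequently
\begin{equation}\label{eq:gap}
\lambda_{1,e}(K_s)\ge2n-Cs^2.
\end{equation}

Next, $V(K_s)=V(B_2^n)+O(s^2)$. Since the spherical Laplacian of $Y$ is $-6(n+4)Y$, the density of $S_{-n}K_s$ is
\[
h_{K_s}^{n+1}\det A_{K_s}=1-(4n+24)sY+O(s^2).
\]
Let $\mathcal E$ be a centered ellipsoid with $V(\mathcal E)=V(B_2^n)$. Then $h_{\mathcal E}^{-n}\sigma$ is a probability measure, namely the radial projection of the uniform measure on the polar ellipsoid. It concentrates at $\pm e$ when the polar ellipsoid is elongated in the direction $e$. Choosing $e$ with $Y(e)<0$, we can fix $\mathcal E$ so that
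\[
b:=-(4n+24)\int Yh_{\mathcal E}^{-n}\,d\sigma>0.
\]
By smoothness in $(s,p)$,
\[
\Big(\frac{V(K_s)}{V(\mathcal E)}\Big)^{p/n}\int\Big(\frac{h_{\mathcal E}}{h_{K_s}}\Big)^pd\bar V_{K_s}=1+bs+O\big(s^2+|p+n|\big).
\]
Take $p=-n+s_0^{3/2}$ with $s_0>0$ small. By \eqref{eq:gap}, $\lambda_{1,e}(K_s)>2n-s_0^{3/2}=n-p$ for all $s\in[0,s_0]$. But the last display exceeds $1$ at $s=s_0$. So \eqref{eq:M} fails for $K_{s_0}$, and hence so does \eqref{eq:U}.
\end{proof}

\end{document}
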